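\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Mtt}{\mathbb M^{3\times3}}
\newcommand{\Fh}{F^{(h)}}
\newcommand{\gh}{\gamma_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}

\title[A short derivation of a rod theory]{A short derivation of the rod theory for biphase materials with interfacial dislocations}
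\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller and Palombaro computed the $\Gamma$-limit of the elastic energy of a thin rod made of two mismatched materials with a dislocation on the interface, and showed that thick rods prefer to form dislocations. We give short, self-contained proofs of both results under the same growth conditions. No quantitative rigidity estimate is used. The lower bound follows from the qualitative compactness of gradients approaching $SO(3)$, whose proof is included, and the upper bound from one formula for bending a rod.
\end{abstract}

\maketitle

\section{Introduction}

We consider a thin elastic rod formed by two crystals with different lattice constants, which meet along a fixed cross-section. Such rods model heterostructured nanowires. The mismatch can be absorbed by elastic strain or by dislocations on the interface, and the radius at which the second mechanism takes over was estimated in \cite{egcs} within linearized elasticity. In the nonlinear setting, M\"uller and Palombaro \cite{mp} showed that dislocations are favorable for large radii, and derived a one-dimensional theory for a rod with a prescribed dislocation. Our purpose is to simplify the proofs of these results.

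We recall the model. Let $S\subset\R^2$ be the disk of radius $r$ centered at the origin, let $\Om:=(-L,L)\times S$, and write $x=(x_1,x')$. Given $H=\diag(\zeta_1,\zeta_2,\zeta_3)$ with $\zeta_i>0$, set
$$
J(x_1):=\begin{cases}I&\text{if }x_1<0,\\ H&\text{if }x_1>0,\end{cases}
\qquad K(x_1):=SO(3)J(x_1).
$$
The stored energy $W(x,A)$ equals $W_1(A)$ for $x_1<0$ and $W_2(A)$ for $x_1>0$, with $W_1,W_2$ continuous. With $d:=\dist(A,K(x_1))$, we assume that for some $p\in(1,2)$ and $C_1,C_2>0$
\begin{equation}\label{growth}
C_1\big(d^2\wedge(|A|^p+1)\big)\le W(x,A)\le C_2\big(d^2\wedge(|A|^p+1)\big).
\end{equation}
Frame indifference, which is also assumed in \cite{mp}, will not be needed.

A dislocation line is a simple Lipschitz curve $\Gamma$ in the interface $\{0\}\times S\simeq S$, either closed or with endpoints on $\partial S$. It bounds an open set $D\subset S$, is oriented accordingly, and carries a unit Burgers vector $b$. After the rod $(-L,L)\times hS$ is rescaled to $\Om$, the admissible strains are
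$$
\F^{(h)}:=\{F\in L^p(\Om;\Mtt):\ \curl F=-hb\otimes\dot\Gamma\,\mathcal H^1\llcorner\Gamma\},
$$
and the energy is
$$
\I^{(h)}(F):=\int_\Om W(x,F_h)\,dx,\qquad F_h:=F\diag(1,h^{-1},h^{-1}).
$$
We set $\I^{(h)}:=+\infty$ outside $\F^{(h)}$.

The main result of \cite{mp}, which is Theorem \ref{thm:gamma} below, says that $\frac1h\I^{(h)}$ $\Gamma$-converges to a functional that is constant on its domain. The constant $\gh$ is the least energy of a transition between the two wells in an infinite rod. We also prove the finer statements about $F_h$ from which this follows (Theorems \ref{thm:lower} and \ref{thm:upper}), and the result on thick rods (Theorem \ref{thm:thick}).

The proof in \cite{mp} builds on the dislocation-free analysis of Mora and M\"uller \cite{mm}. To handle \eqref{growth}, it starts from the rigidity estimate of Friesecke, James and M\"uller \cite{fjm}, extends it to mixed growth, and proves a Poincar\'e inequality with mixed growth; see also \cite{cdm}. The discrete counterpart \cite{lps} relies on \cite{fjm} as well. The independence of $\gh$ of the rotations at infinity, and parts of the upper bound, are referred in \cite{mp} to \cite{mm}.

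None of these results is used here. The reason is that the lower bound modifies a deformation in only two cells of the rod, so the cost of a modification need only tend to zero, at no particular rate. Since $W\le Cd^p$, this cost is controlled by the ordinary $W^{1,p}$ distance to the rigid motions, and Reshetnyak's compactness theorem suffices. Mixed growth then enters only through the pointwise inequalities \eqref{pointwise}. Moreover, the single formula \eqref{bend} gives both the independence of the rotations and the recovery sequence.

The ideas of cutting off in a cell of small energy and of rotating slowly come from \cite{mm,mp}. The bound $Cr^2$ in Theorem \ref{thm:thick} was obtained for $H=\alpha I$ by Fanzon, Palombaro and Ponsiglione \cite{fpp}, and in a discrete model in \cite{lps}. We use the grid of dislocations of \cite{fpp}, but replace their double pyramids by an explicit function.

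\section{Preliminary results}

The letter $C$ denotes positive constants that may change from line to line. Since the wells are compact, $|A|^p+1$ is comparable to $d^p+1$. Hence \eqref{growth} says that $W$ is comparable to $d^2\wedge d^p$. In particular, for every $\e>0$,
\begin{equation}\label{pointwise}
W\le Cd^2,\qquad W\le Cd^p,\qquad d^p\le\e+C_\e W.
\end{equation}

We use the following textbook facts on a bounded, open, convex set $U\subset\R^3$. Here $\M$ is the Hardy--Littlewood maximal operator, and functions are extended by zero outside $U$.
\begin{itemize}
\item[(a)] $|\{\M f>1\}|\le C\|f\|_{L^1}$.
\item[(b)] If $v\in W^{1,1}(U)$, then for $x,y\in U$ outside a null set
$$|v(x)-v(y)|\le C(U)\,|x-y|\,\big(\M|\nabla v|(x)+\M|\nabla v|(y)\big).$$
(Integrate $\nabla v$ along the segments from $x$ and from $y$ to a point of $U\cap B(x,|x-y|)$, and average over that point; cf.\ \cite{bh}.)
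\item[(c)] If $w\in W^{1,\infty}(U;\R^3)$, then $\Div\cof\nabla w=0$. If $w_k\overset{*}{\weak}w$ in $W^{1,\infty}$, then $\det\nabla w_k\overset{*}{\weak}\det\nabla w$ in $L^\infty$ (see \cite{mu}).
\end{itemize}

The next proposition is Reshetnyak's theorem \cite{re}. Its proof is classical: it combines truncation as in \cite{zh} with the argument by minors of \cite{ki,mu}. We include it because it is the only rigidity that we need.

\begin{proposition}\label{prop:res}
Let $v_k\in W^{1,p}(U;\R^3)$, and suppose that $d_k:=\dist(\nabla v_k,SO(3))\to0$ in $L^p(U)$. Then a subsequence of $\nabla v_k$ converges in $L^p(U)$ to a constant rotation.
\end{proposition}

\begin{proof}
Let $U_k:=U\cap\{\M d_k\le1\}$. By (a), $|U\setminus U_k|\to0$. Since $|\nabla v_k|\le\sqrt3+d_k$, (b) shows that $v_k$ is Lipschitz on $U_k$, up to a null set, with a constant independent of $k$. Extend it from there to a uniformly Lipschitz map $w_k$ on $U$. Then $\nabla w_k=\nabla v_k$ a.e.\ in $U_k$, and $|\nabla w_k-\nabla v_k|\le C+d_k$ elsewhere. Hence $\nabla w_k-\nabla v_k\to0$ in $L^p$, and consequently $\det\nabla w_k\to1$ and $|\nabla w_k|^2\to3$ in $L^1$.

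Up to constants and a subsequence, $w_k\overset{*}{\weak}w$ in $W^{1,\infty}$. By (c) and lower semicontinuity,
$$
\det\nabla w=1,\qquad \int_U|\nabla w|^2\,dx\le\lim_k\int_U|\nabla w_k|^2\,dx=3|U|.
$$
The arithmetic-geometric mean inequality for the singular values shows that $\det A=1$ implies $|A|^2\ge3$, with equality only for $A\in SO(3)$. Thus $\nabla w\in SO(3)$ a.e., and the $L^2$ norms converge, so $\nabla w_k\to\nabla w$ in $L^2$. Finally $\Delta w=\Div\cof\nabla w=0$. Therefore $w$ is smooth and $2|\nabla^2w|^2=\Delta|\nabla w|^2=0$.
\end{proof}

We write $E(v;U):=\int_UW(x,\nabla v)\,dx$. A \emph{cell} is a set $Z=(t,t+1)\times S$ that does not meet the interface. An affine map is \emph{rigid} on $Z$ if its gradient lies in the well of $Z$. The next lemma replaces all quantitative estimates. (For the $\e$--$\delta$ form of Proposition \ref{prop:res}, compare \cite[Section 2.3]{bo}.)

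\begin{lemma}\label{lem:cell}
For every $\e>0$ there is $C_\e$ such that, for every cell $Z$ and every $v\in W^{1,p}(Z;\R^3)$, some rigid map $a$ satisfies
$$
\|v-a\|^p_{W^{1,p}(Z)}\le\e+C_\e E(v;Z).
$$
\end{lemma}

\begin{proof}
By translation, it suffices to consider one cell on each side of the interface. Suppose that the claim fails with $C_\e=k$ for a map $v_k$, for every $k$. Let $a_k$ have gradient $J$ and the same mean as $v_k$. The Poincar\'e inequality and \eqref{pointwise} give
$$
kE(v_k;Z)<\|v_k-a_k\|^p_{W^{1,p}(Z)}\le C\big(1+E(v_k;Z)\big).
$$
Hence $E(v_k;Z)\to0$, and by \eqref{pointwise} the distance of $\nabla v_k$ from the well tends to zero in $L^p$. Apply Proposition \ref{prop:res} to $y\mapsto v_k(J^{-1}y)$ on $JZ$. A subsequence of $\nabla v_k$ then converges in $L^p$ to a constant element of the well. By the Poincar\'e inequality, the $W^{1,p}$ distance of these $v_k$ from the rigid maps tends to zero, a contradiction.
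\end{proof}

\section{Elastic deformation versus formation of dislocations}

It is convenient to replace strains by their potentials. Let $G$ be an $L^p$ field on $(-\ell,\ell)\times S$. By Stokes' theorem, $\curl G=-b\otimes\dot\Gamma\,\mathcal H^1\llcorner\Gamma$ means that the measure $G\,dx+b\otimes e_1\,\mathcal H^2\llcorner D$ is curl-free, hence a gradient. Equivalently, $G=\nabla v$ off the interface, where $v$ is of class $W^{1,p}$ on each side and its traces satisfy
$$
v^+-v^-=g:=b\chi_D\quad\text{on }S.
$$
We call such maps $v$ \emph{admissible}. A map on $\R\times S$ is admissible if it is so for every $\ell$, and then we write $E(v):=E(v;\R\times S)$. The transition cost of \cite{mp} is
\begin{equation}\label{gammah}
\gh:=\inf\{E(v):\ v\text{ admissible on }\R\times S,\ \nabla v=J\text{ for large }|x_1|\}.
\end{equation}
We write $\gh(\Gamma,r)$ when the dislocation and the radius matter. All that follows applies equally to finite systems of lines, with $g=\sum_ib_i\chi_{D_i}$, and to the case $\Gamma=\varnothing$, with $g=0$.

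The infimum is finite. Indeed, let $\rho(x'):=\dist(x',S\setminus D)$, and join $x$ on $\{x_1<0\}$ to $Hx$ on $\{x_1>1\}$ by
$$
v(x):=(1-x_1)\big(x+b\min\{1,\rho(x')/x_1\}\big)+x_1Hx,\qquad 0<x_1<1.
$$
On the section $\{x_1=t\}$ we have $|\nabla v|\le C$, except within distance $t$ of $\Gamma$. There $|\nabla v|\le C/t$, on a set of area at most $Ct$. Since $\int_0^1t^{1-p}\,dt<\infty$, the map $v$ is a competitor with finite energy.

We say that $v$ has \emph{rigid ends} beyond $M>0$ if $\nabla v=Q_\pm J$ for $\pm x_1>M$, with constant $Q_\pm\in SO(3)$.

\begin{lemma}\label{lem:bend}
Let $v$ be admissible on $\R\times S$, with rigid ends beyond $M$. Let $R:\R\to SO(3)$ be Lipschitz, with $R=I$ on $[-M,M]$. Then
\begin{equation}\label{bend}
v_R(x):=R(x_1)v(x)-\int_0^{x_1}R'(t)\,v(t,0)\,dt
\end{equation}
is admissible, and
$$
|\nabla v_R-R\nabla v|\le C|R'|,\qquad E(v_R)\le E(v)+C\int_\R|R'|^2\,dt,
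$$
with $C$ independent of $v$, $M$ and $R$.
\end{lemma}

\begin{proof}
The integral involves $v(t,0)$ only on the ends, where $v$ is affine. For $|x_1|<M$ we have $v_R=v$, so the jump is unchanged. For $|x_1|>M$,
$$
\nabla v_R=R\nabla v+R'\big(v(x)-v(x_1,0)\big)\otimes e_1,
$$
where $R\nabla v\in K(x_1)$ and $|v(x)-v(x_1,0)|\le C$. Now use $W\le Cd^2$.
\end{proof}

\begin{proposition}\label{prop:inv}
Every admissible $v$ with rigid ends satisfies $E(v)\ge\gh$.
\end{proposition}

\begin{proof}
Let $R$ move at constant speed along a shortest path from $I$ to $Q_\pm^{-1}$ for $M\le\pm x_1\le M+\ell$, and be locally constant elsewhere. Then $v_R$ competes in \eqref{gammah}, so $\gh\le E(v)+C/\ell$. Let $\ell\to\infty$.
\end{proof}

The condition in the next statement is the hypothesis of \cite[Proposition 3.2]{mp}, namely that no $R-H$ with $R\in SO(3)$ has the form $\xi\otimes e_1$.

\begin{proposition}\label{prop:pos}
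If $(\zeta_2,\zeta_3)\ne(1,1)$, then $\gh>0$, with or without dislocations.
\end{proposition}

\begin{proof}
Let $v$ be admissible, and let $a^\pm$ be given by Lemma \ref{lem:cell} on the two cells adjacent to the interface. By the trace theorem,
$$
\|a^+-a^--g\|^p_{L^p(S)}\le C\big(\e+C_\e E(v)\big).
$$
Fix a disk in $S$ on which $g$ is constant. There $a^+-a^--g$ is affine, and its derivative in $x_j$ has length at least $|\zeta_j-1|$ for $j=2,3$. Hence the left-hand side is bounded below by a positive constant independent of $v$ and $\e$. Choosing $\e$ small gives a positive lower bound for $E(v)$.
\end{proof}

The dilation $v\mapsto rv(\cdot/r)$ shows that $\gh(\varnothing,r)=r^3\gh(\varnothing,1)$. The next theorem therefore says that dislocations are favorable in thick rods; compare \cite[Theorem 3.6]{mp}.

\begin{theorem}\label{thm:thick}
Let $\Gamma$ range over finite systems of dislocation lines with unit Burgers vectors. Then $\inf_\Gamma\gh(\Gamma,r)\le Cr^2$ for $r\ge1$, with $C$ independent of $r$. In particular, if $(\zeta_2,\zeta_3)\ne(1,1)$, then
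$$
\gh(\varnothing,1)>0=\lim_{r\to\infty}\inf_\Gamma\frac{\gh(\Gamma,r)}{r^3}.
$$
\end{theorem}

\begin{proof}
For $0<t\le1$ consider the staircase with ramps of width $t$,
$$
\phi(t,s):=\lfloor s\rfloor+\min\{1,(s-\lfloor s\rfloor)/t\}.
$$
It is locally Lipschitz, $\phi(1,s)=s$, and $\phi(0^+,s)=\lceil s\rceil$. Its gradient is at most $2/t$ on the ramps $\{s-\lfloor s\rfloor<t\}$ and vanishes a.e.\ elsewhere. With $\lambda_j:=\zeta_j-1$, join $x$ on $\{x_1<0\}$ to $Hx$ on $\{x_1>1\}$ by
$$
v(x):=\big(\zeta_1x_1,\ x_2+\phi(x_1,\lambda_2x_2),\ x_3+\phi(x_1,\lambda_3x_3)\big),\qquad 0<x_1<1.
$$
The jump of $v$ is $\lceil\lambda_2x_2\rceil e_2+\lceil\lambda_3x_3\rceil e_3$. Up to an irrelevant constant, this is the jump of the system of chords $\{\lambda_jx_j\in\mathbb Z\}$ with Burgers vectors $e_j$, for those $j\in\{2,3\}$ with $\lambda_j\ne0$. On the section $\{x_1=t\}$ we have $|\nabla v|\le C$, except on strips of total area at most $Cr^2t$, where $|\nabla v|\le C/t$. Hence
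$$
E(v)\le Cr^2\int_0^1(1+t^{1-p})\,dt\le Cr^2.
$$
The strict inequality is Proposition \ref{prop:pos}.
\end{proof}

\begin{remark}
This remark, which is not used later, explains two points left implicit in the statement of \cite[Theorem 3.6]{mp}. First, the condition on $H$ is necessary: if $\zeta_2=\zeta_3=1$, then $J(x_1)x$ has no jump and no energy.

Second, the proof in \cite{mp} also uses several lines with different Burgers vectors, and one line with $|b|=1$ cannot give the strict inequality. Indeed, rescale competitors for such lines, with radii $r_k\to\infty$, to radius one. We obtain maps $v_k$ with jumps at most $1/r_k$, and we may assume that $E(v_k)$ converges. Up to constants and a subsequence, $v_k\weak v$ in $W^{1,p}$ on the two cells adjacent to the interface, and $v$ has no jump. Fix $0<\delta<1/2$ and $n\in\mathbb N$. As in De Giorgi's slicing argument, choose a layer $\{i\delta/n<|x_1|<(i+1)\delta/n\}$, $1\le i\le n$, on which $\int|\nabla v_k|^p\le C/n$. Interpolating across it between $v$ on the inside and $v_k$ on the outside gives
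$$
\gh(\varnothing,1)\le E(v_k)+C\int_{\{|x_1|<2\delta\}}(1+|\nabla v|^p)\,dx+\frac Cn+C\Big(\frac n\delta\Big)^p\|v_k-v\|_{L^p}^p.
$$
Letting $k\to\infty$, $n\to\infty$ and $\delta\to0$, in this order, yields $\gh(\varnothing,1)\le\lim_kE(v_k)$.
\end{remark}

\section{Compactness and lower bound}

From now on $r$ and $\Gamma$ are fixed. A field $F\in\F^{(h)}$ has a potential $u$ with jump $hg$. The map $v(x):=h^{-1}u(hx_1,x')$ is admissible on $\Sigma_h:=(-L/h,L/h)\times S$, and
\begin{equation}\label{blowup}
F_h(x)=\nabla v(x_1/h,x'),\qquad \frac1h\I^{(h)}(F)=E(v;\Sigma_h).
\end{equation}
Conversely, \eqref{blowup} defines a field $F\in\F^{(h)}$ for every admissible $v$. Let
$$
\K:=\{F\in L^p(\Om;\Mtt):\ F=F(x_1),\ F(x_1)\in\co K(x_1)\text{ a.e.}\}.
$$
This set is bounded, closed and convex in $L^p$, hence weakly compact.

\begin{theorem}\label{thm:lower}
Let $h\to0$ along a sequence, and let $\Fh\in\F^{(h)}$ satisfy $\frac1h\I^{(h)}(\Fh)\le c$. Then a subsequence of $\Fh_h$ converges weakly in $L^p$ to an element of $\K$, and
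$$
\liminf_{h\to0}\frac1h\I^{(h)}(\Fh)\ge\gh.
$$
\end{theorem}

\begin{proof}
Let $v_h$ correspond to $\Fh$ as in \eqref{blowup}, so that $E(v_h;\Sigma_h)\le c$. Fix $\e>0$ and let $h<L$.

Up to a null set, $\Sigma_h$ is the union of at most $4L/h$ cells, with no point in more than two. Apply Lemma \ref{lem:cell} on each of them. The gradients of the rigid maps define a step function $A(x_1)\in K(x_1)$, where on an overlap we take either value, and
$$
\int_\Om|\Fh_h-A(x_1/h)|^p\,dx=h\int_{\Sigma_h}|\nabla v_h-A|^p\,dx\le4L\e+2C_\e ch.
$$
Since $\e$ is arbitrary, the $L^p$ distance of $\Fh_h$ from $\K$ tends to zero. This proves the first claim.

The right half of $\Sigma_h$ contains $N:=\lfloor L/h\rfloor$ disjoint cells. One of them, $Z=(j,j+1)\times S$, has energy at most $c/N$. Let $a$ be the rigid map given there by Lemma \ref{lem:cell}. Set $\tilde v:=v_h+(x_1-j)(a-v_h)$ on $Z$, and $\tilde v:=a$ for $x_1>j+1$. Since $W\le Cd^p$,
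$$
E(\tilde v;Z)\le C\|\nabla\tilde v-\nabla a\|^p_{L^p(Z)}\le C\|v_h-a\|^p_{W^{1,p}(Z)}\le C(\e+C_\e c/N).
$$
Do the same on the left, and let $\tilde v:=v_h$ between the two cells. Then $\tilde v$ is admissible on $\R\times S$ and has rigid ends. By Proposition \ref{prop:inv},
$$
\gh\le E(\tilde v)\le E(v_h;\Sigma_h)+C(\e+C_\e c/N).
$$
Let $h\to0$ and then $\e\to0$.
\end{proof}

\section{Upper bound}

\begin{theorem}\label{thm:upper}
For every $F\in\K$ there are $\Fh\in\F^{(h)}$ such that $\Fh_h\weak F$ in $L^p$ and
$$
\limsup_{h\to0}\frac1h\I^{(h)}(\Fh)\le\gh.
$$
\end{theorem}

\begin{proof}
Write $F=BJ$ with $B(x_1)\in\co SO(3)$, and divide $(-L,L)$ into $k$ equal intervals. The mean of $B$ on each of them is a finite convex combination of rotations. Subdividing each interval in the corresponding proportions, we get an $SO(3)$-valued step function with the same $k$ means as $B$. As $SO(3)$ is a connected manifold, we can change this function on a set of measure less than $1/k$ into a Lipschitz map $R_k:\R\to SO(3)$ that equals $I$ near $0$ and has $R_k'=0$ outside $(-L,L)$. The maps $R_k$ are bounded, so testing with continuous functions shows that $R_k\weak B$. Hence $R_kJ\weak F$ in $L^p$.

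Choose a competitor $v_k$ in \eqref{gammah} with $E(v_k)\le\gh+1/k$. For fixed $k$ and small $h$, Lemma \ref{lem:bend} applies to $v_k$ with $R(t):=R_k(ht)$. The field $F^{(h,k)}\in\F^{(h)}$ associated by \eqref{blowup} with the bent map satisfies
\begin{align*}
\frac1h\I^{(h)}(F^{(h,k)})&\le E(v_k)+Ch\int_\R|R_k'|^2\,dt,\\
\|F^{(h,k)}_h-R_kJ\|_{L^p(\Om)}&\le h^{1/p}\|\nabla v_k-J\|_{L^p(\R\times S)}+Ch\|R_k'\|_{L^\infty}.
\end{align*}
Pick $h_k\downarrow0$ such that, for $h\le h_k$, the construction applies and the right-hand sides are at most $\gh+2/k$ and $1/k$, respectively. It remains to set $\Fh:=F^{(h,k)}$ for $h_{k+1}<h\le h_k$.
\end{proof}

We now return to the fields $F$ themselves. Let $\F$ be the set of fields $(\xi\,|\,0\,|\,0)$ whose first column $\xi=\xi(x_1)$ satisfies $|\xi|\le1$ a.e.\ in $(-L,0)$ and $|\xi|\le\zeta_1$ a.e.\ in $(0,L)$. The following is \cite[Theorem 5.3]{mp}.

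\begin{theorem}\label{thm:gamma}
As $h\to0^+$, the functionals $\frac1h\I^{(h)}$ $\Gamma$-converge, with respect to weak convergence in $L^p(\Om;\Mtt)$, to
$$
\I(F):=\begin{cases}\gh&\text{if }F\in\F,\\ +\infty&\text{otherwise.}\end{cases}
$$
\end{theorem}

\begin{proof}
Let $P:=\diag(1,0,0)$. Since $\Fh=\Fh_h\diag(1,h,h)$,
\begin{equation}\label{proj}
\Fh_h\weak G\quad\text{implies}\quad\Fh\weak GP.
\end{equation}

\emph{Liminf inequality.} Let $\Fh\weak F$. We may assume that the lower limit of the energies is finite and, passing to a subsequence, that it is a limit. By Theorem \ref{thm:lower} it is at least $\gh$, and by \eqref{proj} we have $F=GP$ with $G\in\K$. The first column of a matrix in $\co K(x_1)$ has length at most $|J(x_1)e_1|$, so $F\in\F$.

\emph{Limsup inequality.} Only $F\in\F$ needs to be considered. If $Q\in SO(3)$, then
$$
(Qe_1\,|\,0\,|\,0)=\tfrac12\big(Q+Q\diag(1,-1,-1)\big)\in\co SO(3).
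$$
By convexity, $(\xi\,|\,0\,|\,0)\in\co SO(3)$ whenever $|\xi|\le1$. Moreover, $(\xi\,|\,0\,|\,0)H=(\zeta_1\xi\,|\,0\,|\,0)$. Thus $\F\subset\K$, and Theorem \ref{thm:upper} applies to $F$ itself. By \eqref{proj}, the resulting sequence converges weakly to $FP=F$, and the upper limit of its energies is at most $\gh$.
\end{proof}

\end{document}
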